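\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\def\eps{\varepsilon}

\title{Sharp thresholds for Hamilton-universality of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tuple of graphs on a common set of $n$ vertices is Hamilton-universal if it contains a Hamilton cycle however we prescribe the graph from which each edge is to be taken. Christoph, Martinsson and Milojevi\'c showed that $n$ independent copies of $G(n,p)$ have this property with high probability when $p\ge C\log n/n$, for a large constant $C$. We prove the corresponding hitting time result: with high probability, universality appears at the moment when all the graphs have minimum degree two. In particular, the sharp threshold is $2\log n/n$. We also find the sharp threshold when each graph may be prescribed at most $k$ times, for every $k=o(n)$. For $k=1$ it is $\sqrt{\log n}/n$, which answers a question of the same authors.
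\end{abstract}

\section{Introduction}

A Hamiltonian graph has minimum degree at least two, and in random graphs this trivial condition is essentially sufficient. P\'osa \cite{Po} found the order of magnitude of the threshold for Hamiltonicity, and Koml\'os and Szemer\'edi \cite{KS} determined it precisely. Bollob\'as \cite{Bo} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} then proved that the random graph process typically acquires a Hamilton cycle with the very edge that raises its minimum degree to two.

We study a colored version of this phenomenon. Let $G_1,\dots,G_r$ be graphs on a set $V$ of $n$ vertices, and think of the edges of $G_a$ as having color $a$. Joos and Kim \cite{JK} extended Dirac's theorem to this setting, finding a Hamilton cycle with one edge of each color when $r=n$. Bowtell, Morris, Pehova and Staden \cite{BMPS} asked for the order of the colors to be prescribed as well. A \emph{pattern} is a map $\chi:\mathbb Z_n\to[r]$, and a Hamilton cycle $(v_i)_{i\in\mathbb Z_n}$ is \emph{$\chi$-colored} if $v_iv_{i+1}\in G_{\chi(i)}$ for all $i$. The tuple is \emph{Hamilton-universal} if it has a $\chi$-colored Hamilton cycle for every $\chi$. It is shown in \cite{BMPS} that minimum degree $(1/2+o(1))n$ in every color suffices.

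Christoph, Martinsson and Milojevi\'c \cite{CMM} proved that $n$ independent copies of $G(n,p)$ are Hamilton-universal with high probability (whp) if $p\ge C\log n/n$, where $C$ is a large constant. Our first theorem identifies the exact moment at which universality appears. In the \emph{$r$-colored random graph process}, we start with $r$ empty graphs and insert the $r\binom n2$ colored edges in a uniformly random order.

\begin{theorem}\label{thm:hit}
Let $1\le r=r(n)\le n$. With high probability, the $r$-colored random graph process becomes Hamilton-universal at the first step at which all $r$ graphs have minimum degree at least two.
\end{theorem}

The constant patterns show that no earlier step is possible. By the usual Poisson approximation for the number of vertices of degree at most one, if $np=\log(rn)+\log\log(rn)+c$, then $r$ independent copies of $G(n,p)$ are Hamilton-universal with probability tending to $\exp(-e^{-c})$. For $r=n$, the constant $C$ can therefore be any number above $2$, and no number below $2$.

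Since the obstruction comes from constant patterns, it is natural to limit repetitions. A pattern is \emph{$k$-bounded} if it uses each color at most $k$ times. For $r=n$, the $1$-bounded patterns are the bijections, and a tuple realizing all of them is called \emph{rainbow Hamilton-universal}. The threshold for this property was asked for in \cite{CMM}, where it was placed between $\Omega(1/n)$ and $O(\log n/n)$. Neither bound is tight. Let $\phi(x)=1-x+x\log x$, and let $d_k\ge\sqrt{\log n}$ be the unique solution of
\[
d_k\,\phi\big(\log n/d_k^2\big)=\log k .
\]
Then $d_k\sim\sqrt{\log n}$ if $\log k\ll\sqrt{\log n}$, and $d_k\sim\log k$ if $\log k\gg\sqrt{\log n}$.

\begin{theorem}\label{thm:bounded}
Fix $\eps\in(0,1)$, let $1\le k=o(n)$, and let $G_1,\dots,G_n$ be independent copies of $G(n,p)$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $p\ge(1+\eps)d_k/n$, then whp every $k$-bounded pattern $\chi$ has a $\chi$-colored Hamilton cycle.
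\item If $p\le(1-\eps)d_k/n$, then whp some $k$-bounded pattern has none.
\end{enumerate}
In particular, the sharp threshold for rainbow Hamilton-universality is $\sqrt{\log n}/n$.
\end{theorem}

Here is where the square root comes from. In a typical color, a vertex $v$ has about $np$ neighbors. These are all isolated in a given second color with probability about $e^{-(np)^2}$. When this is much larger than $1/n$, we can order the colors so that $v$ runs into a dead end wherever it is placed.

\subsection{Related work}

For a bounded number of colors, Espig, Frieze and Krivelevich \cite{EFK} and Anastos and Frieze \cite{AF} proved hitting time results for a single periodic pattern, and Frieze and Pegden \cite{FPe} treated a single arbitrary pattern. These papers randomly color the edges of one random graph. The question of finding all patterns at once in that model appears in Frieze's survey \cite{Fr}. If the order of the colors is left free, a rainbow Hamilton cycle appears much earlier, at $p=\Theta(\log n/n^2)$, as shown by Anastos and Chakraborti \cite{AC}.

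The closest work to ours, besides \cite{CMM}, is Montgomery's theorem \cite{Mo1} on all orientations of a Hamilton cycle in the random digraph process. We follow the overall strategy that he introduced and that is also used in \cite{CMM}. A pseudorandom graph covers a set of bad vertices, while sprinkled edges and McDiarmid's coupling \cite{McD} give a failure probability small enough for a union bound. From \cite{CMM} we also take the plan of covering most bad vertices cheaply before treating the rest, and from \cite{Mo1} the idea of covering them in order of difficulty. Absorbing along a sparse bipartite template is due to Montgomery \cite{Mo2}. Our way of growing trees is in the spirit of Friedman and Pippenger \cite{FP}, and Haxell's theorem has been used to find disjoint paths in random graphs before, for instance in \cite{FN}. The main new ingredient is the way in which the coupling is applied.

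\subsection{Proof sketch}

We use McDiarmid's coupling in the following form.

\begin{lemma}\label{lem:coupling}
Let a finite set $E$ be partitioned into classes, and let $\mathcal F$ be a family of subsets of $E$, each meeting every class at most once. Form $E_1$ by including each element independently with probability $q$, and $E_2$ by including each whole class independently with probability $q$. Then $E_1$ is at least as likely as $E_2$ to contain a member of $\mathcal F$.
\end{lemma}

In \cite{CMM}, a class consists of all colored copies of one edge, so all colors merge into a single random graph. That graph is empty with probability about $e^{-pn^2/2}$. A union bound over $n^n$ patterns then requires the sprinkled edges alone to have density $\Omega(\log n/n)$, which rules out both of our theorems. We keep the colors apart and instead merge edges of the same color at a common vertex. The merged model contains \emph{slots}, which are places on a path that accept any one of several vertices, and these form an absorber. To destroy it, many colors must fail at once.

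We now fix the notation. Logarithms are natural, $n$ is large, and we ignore inessential rounding. Put
\[
D=\log^{1/10}n,\qquad m=n/D^2,\qquad \ell=\lceil\log_2n\rceil,\qquad t=400 .
\]
We treat two settings together.
\begin{itemize}[nosep]
\item[(H)] Here $r\le n$, $\eps=10^{-3}$, $d=(1-3\eps)\log(rn)$, and all patterns are \emph{admissible}.
\item[(B)] Here $r=n$, $0<\eps\le10^{-3}$, $d=(1+\eps)d_k$, and the $k$-bounded patterns are \emph{admissible}.
\end{itemize}
In both, $D^5\le d\le2\log n$. In (B), since $d\ge\log k$ and $k=o(n)$, we have
\begin{equation}\label{eq:dk}
dn/k\gg\log n .
\end{equation}

Let every colored edge arrive at the points of its own rate one Poisson process. The first arrivals give the process of Theorem~\ref{thm:hit}, and disjoint time intervals give independent binomial random graphs. Fix $V_0\subseteq V$ of size $(1-\eps)n$. Let $G^0_a$ consist of the edges of color $a$ arriving by time $d/|V_0|$. The next $t$ intervals, each of length $\eps d/(tn)$, give graphs $G^2_a,\dots,G^{t-1}_a$, $G'_a$ and $H_a$. We also write $G^1_a=G^0_a$. The total time used is at most $(1+3\eps)d/n$.

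Let $\theta_0=\lceil(1+\eps)\log n/d\rceil+D^2$ and $\theta=\theta_0+11D$. A pair $(x,a)$ is \emph{thin} if the vertex $x$ has fewer than $\theta$ neighbors in $V_0$ in $G^0_a$. In (H), let $y_1,y_2$ be the first two neighbors that such an $x$ ever receives in color $a$, and let $S$ be the union of the triples $\{x,y_1,y_2\}$. We will see that $|S|\le n^{1/10}$ whp. In (B), let $S=\emptyset$. Put $V'=V\setminus S$, and restrict all the graphs after $G^0_a$ to $V'$. Conditionally on the graphs $G^0_a$ and the triples, they are still independent binomial random graphs. The \emph{base graph} of color $a$ is $G^0_a\cup\dots\cup G^{t-1}_a\cup G'_a$, together with, in (H), the edges $xy_1,xy_2$ for each thin pair $(x,a)$. Colors refer to the base graphs unless we say otherwise.

We call the elements of $\mathbb Z_n$ \emph{positions}. A path placed on consecutive positions is \emph{$\chi$-colored} if its edge between positions $i$ and $i+1$ always has color $\chi(i)$. A \emph{broom} is a rooted forest whose leaves all have the same depth $h$. Its \emph{excess} is its number of vertices minus $h+1$. A \emph{forward fan} of a vertex $v$ at position $i$ is a broom with single root $v$, depth $\ell$, $3m$ leaves and excess at most $6m$, whose edges between levels $j$ and $j+1$ lie in $G'_{\chi(i+j)}$. It is \emph{in $R$} if its non-root vertices lie in $R$. Backward fans are defined by reading $\chi$ in the other direction.

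The next lemma closes a short segment into an almost spanning cycle through any prescribed small set.

\begin{lemma}\label{lem:complete}
There is $\alpha=\alpha(\eps)>0$ such that, for a set $U\subseteq V'$ of size $\alpha n$ depending only on $S$, whp the following holds for every admissible $\chi$. Let $I_0$ be an interval of at most $\alpha n$ positions. Suppose that $u\in U$ has a backward fan in $U$ at the first position of $I_0$, and $v\in U$ has a forward fan in $U$ at the last. Let $U'\subseteq U$ satisfy $|U'|\le|I_0|-n/D$, and suppose that $U'$ and the two fans are pairwise disjoint. Then, for every set $X$ of at most $\alpha n/2$ vertices, there is a $\chi$-colored path from $v$ to $u$ along the rest of the cycle which avoids $U'$ and contains $(X\cup S)\setminus U'$.
\end{lemma}

Call $\chi$ \emph{$(\gamma,F)$-robust} if there is a color $a$ with the following property. Whenever fewer than $F$ colors are declared lost, there are at least $\gamma n$ indices $i$ such that $\chi(i)$ is not lost, and $\chi(i-1)$ is either not lost or equal to $a$. Combining the two lemmas above with our absorber gives the key estimate.

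\begin{lemma}\label{lem:robust}
For every $\gamma>0$ there is $c(\gamma)\in(0,1)$, depending also on $\eps$, such that whp the base graphs have the following property. If $F\ge1$ and $\chi$ is admissible and $(\gamma,F)$-robust, then with probability at least $1-e^{-c(\gamma)Fdn}$, adding the graphs $H_a$ creates a $\chi$-colored Hamilton cycle.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:hit} and~\ref{thm:bounded}(a), assuming Lemma~\ref{lem:robust}]
In (B), every admissible pattern is $(1/2,n/4k)$-robust. By \eqref{eq:dk}, it fails with probability at most $n^{-2n}$, and we take a union bound. All edges used have arrived by time $(1+5\eps)d_k/n$. As $\eps$ is arbitrarily small, Theorem~\ref{thm:bounded}(a) follows.

Now consider (H), and let $\eta=c(1)/10$. Call an index $i$ \emph{rare} if the color $\chi(i)$ is used fewer than $n^{1-\eta}$ times. The other indices use at most $n^\eta$ colors, so at most $2^nn^{n^\eta}n^{2\eta n}\le n^{3\eta n}$ patterns have at most $\eta n$ rare indices. Every pattern is $(1,1)$-robust, so each of these fails with probability at most $n^{-9\eta n}$.

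Suppose that $\chi$ has more than $\eta n$ rare indices. Put $F=2/c(\eta/2)$ and $\gamma=\eta/4F$. If some color $a$ equals $\chi(i-1)$ for at least $\gamma n$ rare indices $i$, then $\chi$ is $(\gamma/2,\gamma n^\eta/2)$-robust. Otherwise, losing fewer than $F$ colors affects at most $F(n^{1-\eta}+\gamma n)\le\eta n/2$ rare indices, so $\chi$ is $(\eta/2,F)$-robust. Either way, $\chi$ fails with probability at most $e^{-2dn}\le n^{-1.9n}$. Hence whp no pattern fails.

At time $(1+3\eps)d/n=(1-9\eps^2)\log(rn)/n$, whp some color still has an isolated vertex, by the second moment method. The edges $xy_1,xy_2$ are present once all minimum degrees are at least two. So all the edges we used have arrived by the step in Theorem~\ref{thm:hit}.
\end{proof}

Theorem~\ref{thm:bounded}(b) is proved separately in Section~\ref{sec:lower}.

\section{Proof details}

\subsection{McDiarmid's coupling}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
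Pass from $E_2$ to $E_1$ by changing the sampling rule for one class at a time, and condition on the outcome in all other classes. If a member of $\mathcal F$ is already present, or if this class cannot complete one, the change has no effect. Otherwise, a single element of the class completes a member. The success probability is then $q$ before the change and at least $q$ after it.
\end{proof}

\subsection{Long paths in joined graphs}

Let $K=10^6$, $\rho=\eps/2K$ and $\alpha=\rho/10^6$. Choose $K$ disjoint \emph{reservoirs} of size $\rho n$ in $V'\setminus V_0$, and choose $U$ inside one of them. A graph is \emph{$\mu$-joined} if it has an edge between any two disjoint sets of size $\mu$. For a bipartite graph, we require this only for sets on opposite sides. We write $N(T)$ for the union of the neighborhoods of the vertices of $T$. With high probability, every $G'_a$ has the following properties.
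\begin{enumerate}[label=(P\arabic*),nosep]
\item It is $m$-joined.
\item If $Z$ is a reservoir and $W\subseteq Z$ has $|W|\le|Z|/2$, then every $B\subseteq V'$ with $|B|\ge|W|/D^3+n/\log^{30}n$ has a neighbor in $Z\setminus W$.
\end{enumerate}
Indeed, (P1) fails with probability at most $4^ne^{-\Omega(Dn)}$. For (P2) with $|B|=b$, there are $\exp(O(D^3b\log\log n))$ choices of $B$ and $W$, and each fails with probability $e^{-\Omega(db)}$. We assume both properties in the proofs of Lemmas~\ref{lem:complete} and~\ref{lem:robust}.

We will often \emph{prune} a broom with $3s$ leaves. Order the leaves lexicographically, split them into three consecutive blocks of size $s$, and consider the three brooms formed by the ancestors of the blocks. On a level of size $b$, they have sizes $b_1,b_2,b_3$ with $\sum(b_i-1)\le b-1$. So at most one of them keeps more than half of the excess, and at most one keeps more than half of the quantity (number of roots)${}-1$. We retain one that does neither.

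\begin{lemma}\label{lem:broom}
Let $L_0,\dots,L_h$ be sets, where $h\ge1$, with $|L_0|\ge\mu$ and
\[
|L_j|\ge10\mu+|\{i<j:L_i\cap L_j\ne\emptyset\}|\qquad(1\le j\le h).
\]
Suppose that the graph $\Lambda_j$ has an edge between any two disjoint $\mu$-subsets of $L_j$ and $L_{j+1}$, respectively. Then there is a broom of depth $h$, with $3\mu$ leaves and excess at most $6\mu$, whose level $j$ lies in $L_j$ and is attached to level $j+1$ by edges of $\Lambda_j$. If $h\ge1+\log_2\mu$, it has a single root.
\end{lemma}

\begin{proof}
Start with $\mu$ roots. Given a broom of depth $j$ with $\mu$ leaves and excess at most $3\mu$, at least $7\mu$ vertices of $L_{j+1}$ lie outside it. All but $\mu$ of them are adjacent to a leaf. Attach $3\mu$ of these, and delete the branches that do not reach the new level. The excess is now at most $6\mu$. If $j+1<h$, prune and continue. The last assertion holds because we prune $h-1$ times.
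\end{proof}

\begin{lemma}\label{lem:fans}
The following hold for every pattern, position $i$ and direction. All sets are subsets of $V'$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $|R|\ge15m$, then fewer than $m$ vertices of $V'$ have no fan in $R$.
\item If $A,B,R$ are disjoint, $|A|,|B|\ge m$, $h\ge2$ and $|R|\ge h+10m$, then there is a $\chi$-colored path of length $h$ from $A$ to $B$, starting at position $i$, with interior in $R$.
\item If $|R|\ge20m$, there is a set $B$ with $|B|<m$ such that, whenever $|W|<m$, at most $|W|$ vertices of $V'\setminus B$ have no fan in $R\setminus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:broom} with $L_0$ a set of $m$ supposed exceptions and $L_j=R\setminus L_0$. For (ii), grow a broom of depth $h-1$ from $A$ through $R$, and join a leaf to $B$ using (P1). For (iii), take a largest set $B$ of size at most $2m$ for which there is a set $W_0$, with $|W_0|\le|B|$, such that no vertex of $B$ has a fan in $R\setminus W_0$. By (i), $|B|<m$. If $|W|+1$ further vertices had no fan in $R\setminus W$, we could add them to $B$ and add $W$ to $W_0$.
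\end{proof}

We denote the set in (iii) by $B^+(R,i)$ or $B^-(R,i)$, according to the direction. It depends only on $R$, the graphs $G'_a$ and the $\ell$ relevant colors. To \emph{link} a forward fan to a later backward fan means to join their roots by applying (ii) to their leaves.

\subsection{Absorbing in the merged model}

\begin{proof}[Proof of Lemma~\ref{lem:robust}, assuming Lemma~\ref{lem:complete}]
Split $U$ into six equal parts $\Sigma,U_1,\dots,U_5$, and call the vertices of $\Sigma$ \emph{slots}. Put $V''=V'\setminus(\Sigma\cup U_2)$ and $\mu=\gamma\alpha n/10^5$.

\medskip\noindent\textbf{The template.}
There is a constant $\Delta$ such that whp each $G'_a$ contains a $\mu$-joined bipartite graph $\mathcal T_a$ between $\Sigma$ and $V''$ with degrees at most $\Delta$ in $V''$. To see this, let each $z\in V''$ keep $\Delta$ random edges to $\Sigma$, if it has that many. These vertices miss a given set of $\mu$ slots independently, each with probability at most $(1-\mu/|\Sigma|)^\Delta+o(1)$. This is below $8^{-n/\mu}$ for large $\Delta$, so a union bound over $n4^n$ choices applies.

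Fix the base graphs, a $(\gamma,F)$-robust pattern $\chi$, and the color $a$ from the definition of robustness. Write $\mathcal T=\mathcal T_a$. A maximum matching of $\mathcal T$ between $\Sigma$ and $U_1$ gives a \emph{private} neighbor to all but at most $\mu$ slots. We use only slots that have one.

\medskip\noindent\textbf{Merging.}
Let $E$ consist of the quadruples $(b,w,\sigma,z)$, where $b$ is a color, $w\in U_2$ and $\sigma z\in\mathcal T$ with $\sigma\in\Sigma$. This quadruple represents the edge $wz$ in color $b$. Each colored edge has at most $\Delta$ representatives. Hence, if $q\Delta$ is the edge probability of the graphs $H_b$, we may couple so that every edge represented in $E_1$ lies in the corresponding $H_b$. Note that $q=\Omega(d/n)$.

Group the quadruples into classes according to $(b,w,\sigma)$. Let $\mathcal F$ consist of the sets of quadruples which meet each class at most once and, together with the base graphs, give a $\chi$-colored Hamilton cycle. By Lemma~\ref{lem:coupling}, it suffices to find a member of $\mathcal F$ in $E_2$.

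The choice of $E_2$ amounts to independent random bipartite graphs $M_b$ of density $q$ between $U_2$ and $\Sigma$. An edge $w\sigma\in M_b$ makes $w$ adjacent in color $b$ to \emph{all} $\mathcal T$-neighbors of $\sigma$. Declare $b$ lost if $M_b$ is not $\mu$-joined. The probability that at least $F$ colors are lost is at most $(n4^ne^{-q\mu^2})^F\le e^{-c(\gamma)Fdn}$, for a suitable $c(\gamma)$. Assume that fewer are lost.

\medskip\noindent\textbf{A path through slots.}
By averaging, some interval $I_0$ of $\alpha n/100$ positions contains $1000\mu$ of the indices given by robustness. Choose a set $J$ of $100\mu$ of them, at distance at least $4$ from each other and from the ends of $I_0$. By Lemma~\ref{lem:broom}, we can place distinct vertices on $I_0$ as follows. The entries lie in $U_2$ and consecutive entries are joined in the correct graph $G'_b$, with these exceptions for each $i\in J$.
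\begin{itemize}[nosep]
\item If $\chi(i-1)\ne a$, position $i$ holds a slot $\sigma$ as a placeholder. It is joined to the adjacent entries in $M_{\chi(i-1)}$ and $M_{\chi(i)}$.
\item If $\chi(i-1)=a$, position $i$ is left empty and position $i-1$ holds a slot $\sigma$ as an actual vertex. It is joined to the entry at $i-2$ in $G'_{\chi(i-2)}$, and to the entry at $i+1$ in $M_{\chi(i)}$.
\end{itemize}
In both cases, any $\mathcal T$-neighbor of $\sigma$ can be put at position $i$ with the correct colors on both sides. In the second case this uses $\mathcal T\subseteq G'_a$. By Lemma~\ref{lem:fans}(i), we can also require that the first entry $u$ has a backward fan in $U_4$, and that the last entry $v$ has a forward fan in $U_5$. Let $\Sigma'$ be the set of $100\mu$ slots used.

\medskip\noindent\textbf{Filling the slots.}
Choose $Z\subseteq U_3$ of size $90\mu$, and take neighborhoods in $\mathcal T[\Sigma',V'']$. Choose $B\subseteq\Sigma'$ and $X_1\subseteq V''$, each of size at most $2\mu$ and with $|B|+|X_1|$ maximum, subject to
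\[
|N(B)\cap(Z\setminus X_1)|\le|B|,\qquad |N(X_1)\setminus B|\le|X_1| .
\]
As $\mathcal T$ is $\mu$-joined, $|B|,|X_1|<\mu$. By maximality, every set $T\subseteq\Sigma'\setminus B$ of size at most $\mu$ has at least $|T|$ neighbors in $Z\setminus X_1$. Likewise, every $T\subseteq V''\setminus X_1$ of size at most $\mu$ has at least $|T|$ neighbors in $\Sigma'\setminus B$.

It follows that $\Sigma'\setminus B$ has a perfect matching to any set $Y$ of the same size with $Z\setminus X_1\subseteq Y\subseteq V''\setminus X_1$. Otherwise, Hall's theorem gives sets on the two sides, with no edges between them, of total size more than $|Y|$. One of them has size less than $\mu$, contradicting the expansion just shown.

Fill the positions belonging to the slots of $B$ with their private neighbors. Let $U'$ consist of $Z\setminus X_1$ and the actual vertices placed so far in the interior of $I_0$. Then
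\[
|I_0|-2-|U'|=|\Sigma'\setminus B|-|Z\setminus X_1|\ge9\mu\ge n/D .
\]
Apply Lemma~\ref{lem:complete} with $X=X_1\cup\Sigma\cup U_2$. The set $Y$ of vertices still unplaced contains $Z\setminus X_1$, lies in $V''\setminus X_1$, and has size $|\Sigma'\setminus B|$. Matching it to the unfilled slots gives a $\chi$-colored Hamilton cycle. Each slot contributes at most two quadruples, and these have different vertices $w$, so no class is used twice.
\end{proof}

\subsection{Covering small sets}

The rest of the upper bound is the proof of Lemma~\ref{lem:complete}. In this subsection $\chi$ is arbitrary and the arguments are deterministic.

A \emph{forward ladder} of \emph{capacity} $\kappa$ at position $i$ is a sequence of sets $A_0,\dots,A_t$ such that, for $h<t$, every $T\subseteq A_h$ with $|T|\le\kappa/D$ has at least $D|T|$ neighbors in $A_{h+1}$ in color $\chi(i+h)$. Its \emph{base} is $A_0$, its \emph{top} is $A_t$, and it is \emph{in $Z$} if $A_1,\dots,A_t\subseteq Z$. Backward ladders are symmetric.

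\begin{lemma}\label{lem:climb}
Given a ladder of capacity $\kappa\ge\sqrt n$ and sets $W,C$ of size at most $\kappa/5$, all but at most $3|W|/D+|C|/\log^{39}n$ vertices $x\in A_0$ have the following property. There is a $\chi$-colored path $xx_1\dots x_t$ with $x_h\in A_h\setminus W$ and $x_t\notin C$, and the $x_h$ can be chosen to avoid any $2t$ further vertices.
\end{lemma}

\begin{proof}
Let $C_t=C$, and let $C_h$ consist of the vertices of $A_h$ with at most $D/2$ neighbors of the correct color in $A_{h+1}\setminus(C_{h+1}\cup W)$. A set $T\subseteq C_h$ of size at most $\kappa/D$ satisfies $D|T|\le|C_{h+1}|+|W|+D|T|/2$. Inductively, $|C_h|\le2(|C_{h+1}|+|W|)/D<\kappa/D$. Since $(2/D)^t\le\log^{-39}n$, this gives the stated bound on $|C_0|$. From any other vertex of $A_0$, choose the path greedily.
\end{proof}

Write $\beta(X)=3|X|/D^3+4n/\log^{30}n$.

\begin{lemma}\label{lem:ladder}
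Let $Z$ be a reservoir, $|X|\le\alpha n$ and $|C|\le m$. At every position and in each direction, there is a ladder of capacity $\kappa=\rho n/20$ in $Z\setminus X$ whose top avoids $C$ and whose base misses at most $\beta(X)$ vertices of $V'$.
\end{lemma}

\begin{proof}
Let $B_t=C$. Given $B_{h+1}$, put $A_{h+1}=Z\setminus(X\cup B_{h+1})$. Let $B_h\subseteq V'$ be a largest set of size at most $2\kappa/D$ with at most $D|B_h|$ neighbors in $A_{h+1}$ in the relevant graph $G'_a$. By (P2),
\[
|B_h|\le\big(|X|+|B_{h+1}|+D|B_h|\big)/D^3+n/\log^{30}n .
\]
So $|B_h|\le\kappa/D$, and maximality gives the required expansion for sets outside $B_h$. Iterating the inequality gives $|B_0|\le\beta(X)$. Take $A_0=V'\setminus B_0$.
\end{proof}

In the next two covering lemmas, $I$ is an interval of $\rho n/10$ positions, and a path \emph{on $I$} occupies a subinterval. Each position $i$ comes with an arbitrary set $C_i$ of at most $2m$ vertices. A path is \emph{open} if neither of its ends belongs to the set $C_i$ of its position. The first lemma covers most of a set at constant cost per vertex.

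\begin{lemma}\label{lem:most}
Let $Z_1,Z_2$ be distinct reservoirs and $|X|\le\alpha n$. There is a set $X^\dagger$ of size at most $3D\beta(X)$ with the following property. For every $Y\subseteq(X\cap V')\setminus X^\dagger$ with $|Y|\ge n/\log^{20}n$, some open $\chi$-colored path on $I$, with vertices in $Y\cup((Z_1\cup Z_2)\setminus X)$, misses at most $|Y|/D^{1/3}$ vertices of $Y$.
\end{lemma}

\begin{proof}
At each position $i$, use Lemma~\ref{lem:ladder} to fix forward and backward ladders in $Z_1\setminus X$ and a forward ladder in $Z_2\setminus X$. Let $B_i$ be the set of vertices of $V'$ missing from one of the three bases, so that $|B_i|\le3\beta(X)\le m$. Let $X^\dagger$ consist of the vertices lying in $B_i$ for more than $|I|/D$ positions $i\in I$.

Put $y=|Y|$, $s=y/\sqrt D$ and $g=3t+1$. We take $2y$ consecutive steps, each of length $g$. The \emph{center} of the step from $i$ to $i+g$ is the position $i+2t+1$. By averaging over the first half of $I$, choose the starting position so that
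\begin{equation}\label{eq:average}
\sum_{\text{centers }j}|Y\cap B_j|\le4y^2/D .
\end{equation}
We maintain a broom of $\chi$-colored paths with excess at most $6gs$ and with $3s$ leaves, all outside $B_i\cup C_i$, where $i$ is the current position. We start with $3s$ such vertices of $Z_1\setminus X$.

In a step from $i$ with center $j$, first prune the broom. Call the step \emph{productive} if at least $4s$ vertices of $Y\setminus B_j$ lie outside the pruned broom. Then attach $3s$ paths of length $g$, one at a time, each starting at one of the $s$ leaves and otherwise using new vertices. In a productive step, each has a vertex of $Y$ at position $j$. Finally, delete the branches that were not extended.

To find one such path, let $W$ be the current set of vertices, so $|W|\le3gy\le\rho n/100$. For $|C|\le3m$, Lemma~\ref{lem:climb} has fewer than $s/10$ exceptions. Let $E$ be the set of ends of $\chi$-colored paths of length $t$ from the $s$ leaves through $Z_2\setminus(X\cup W)$. Then $|E|\ge m$, since otherwise Lemma~\ref{lem:climb} with $C=E$ gives a contradiction. By (P1), the set $C^-$ of vertices of $Z_1$ with no neighbor in $E$ in color $\chi(i+t)$ has size less than $m$.

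There are at least $s$ candidates for position $j$ outside $W\cup B_j$. We take them from $Y$ in a productive step, and from $Z_1\setminus X$ otherwise. By Lemma~\ref{lem:climb}, one of them has disjoint backward and forward paths of length $t$ through $Z_1\setminus(X\cup W)$, ending outside $C^-$ and $B_{i+g}\cup C_{i+g}$ respectively. This gives the required path.

Let $P$ be a root-to-leaf path of the final broom. It is open. Each productive step puts a new vertex of $Y$ on $P$, so at least $y$ steps are unproductive. By \eqref{eq:average}, one of these has $|Y\cap B_j|\le4y/D$. At that step, the pruned broom had at most $3gs$ vertices outside $P$. Hence
\[
|Y\setminus V(P)|\le4y/D+4s+3gs\le y/D^{1/3}.\qedhere
\]
\end{proof}

To cover the last few vertices, we use the following theorem of Haxell \cite{Ha1,Ha2}.

\begin{theorem}\label{thm:haxell}
Let the vertex set of a graph be partitioned into classes. Suppose that for every $j\ge1$, every union $A$ of $j$ classes and every set $\mathcal D\subseteq A$ of at most $2j-2$ vertices, some vertex of $A$ has no neighbor in $\mathcal D$. Then some independent set contains a vertex from each class.
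\end{theorem}

Let $Z,R_1,\dots,R_8\subseteq V'$ be disjoint, with $|R_j|\ge\rho n/2$. A \emph{support} consists of a forward and a backward ladder in $Z$, of capacity $n/\log^5n$, at each position $i\in I$. Their tops must avoid $B^+(R_1,i+t)$ and $B^-(R_2,i-t)$, respectively. An \emph{item} is a single vertex, or a path inside $S$ with at most two edges. An item with $g$ edges \emph{fits at $i$} if it is $\chi$-colored on the positions $i,\dots,i+g$, its first vertex is in the base of the backward ladder at $i$, and its last vertex is in the base of the forward ladder at $i+g$.

\begin{lemma}\label{lem:few}
Given a support, consider at most $n/\log^{20}n$ disjoint items, each fitting at $|I|/5$ or more positions. Then some open $\chi$-colored path on $I$ contains all the items and has its other vertices in $Z\cup R_1\cup\dots\cup R_8$.
\end{lemma}

\begin{proof}
Delete the vertices of the items from $R_3,\dots,R_8$. We first build a path avoiding the items, and then reroute it through them.

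\medskip\noindent\textbf{The initial path.}
Divide $I$, up to a short remainder, into \emph{windows} of length $100\ell$. The vertices at the ends of the windows are called \emph{anchors}. Each anchor will have two \emph{working fans}, and fans of different anchors may overlap. A working fan gives each of its non-root vertices a \emph{load} equal to the proportion of leaves at or below that vertex. It distributes load $\ell$ in total, so fewer than $\rho n/100$ vertices ever have total load $1$ or more.

Choose the anchors from left to right. By Lemma~\ref{lem:fans}(i), at position $i$ we can choose an unused vertex of $R_3\setminus C_i$ with the following four fans. It has a forward fan in the unused part of $R_4$ and a backward fan in the unused part of $R_5$. It also has forward and backward working fans in the vertices of $R_6$ and $R_7$, respectively, whose current load is below $1$. Link its fan in $R_5$ to the fan in $R_4$ of the previous anchor, through unused vertices of $R_3$. This gives an open path in $R_3\cup R_4\cup R_5$, and all loads stay below $2$.

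\medskip\noindent\textbf{Finding detours.}
A \emph{detour} for an item is a $\chi$-colored path between the two anchors of a window which contains the item. Its other interior vertices form its \emph{body}. We require the body to lie in $Z\cup R_1\cup R_2\cup R_6\cup R_7\cup R_8$ and to have at most $2t$ vertices in $Z$. A body may contain other items. Two detours \emph{conflict} if they use the same window or their bodies meet. We claim that each item can be given two detours, with no conflicts at all.

Apply Theorem~\ref{thm:haxell} to the conflict graph, with two copies of the class of detours of each item. It suffices, given $s$ items and at most $4s$ detours, to find a detour for one of these items that conflicts with none of the given ones. Let $W$ consist of the given bodies and the vertices of the $s$ items. Then $|W|\le500\ell s$ and $|W\cap Z|\le9ts$.

The total load of $W$ is at most $2|W|$. So at most $3|W|$ working fans have fewer than $m$ leaves that can be reached from the root without entering $W$. Discard the windows of these fans, and the windows of the given detours. This discards $o(n/\ell)$ windows. At least $0.9|I|$ positions lie in a remaining window at distance at least $3\ell$ from its ends. Hence at one such position $i$, at least $s/30$ of our items fit and have the same number $g$ of edges.

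By Lemma~\ref{lem:fans}(iii), at most $|W|$ vertices in the top of the forward ladder at $i+g$ have no forward fan in $R_1\setminus W$. The same holds for the backward ladder at $i$ and $R_2$. Apply Lemma~\ref{lem:climb} to each ladder, avoiding $W\cap Z$ and taking $C$ to be the set of these vertices. The number of exceptional items is at most
\[
2\big(27ts/D+500\ell s/\log^{39}n\big)<s/30 .
\]
So some item extends by $t$ steps in both directions, through $Z\setminus W$, to vertices with fans avoiding $W$. Link these fans to the reachable leaves of the two working fans of the window, by disjoint paths through $R_8\setminus W$. This proves the claim.

\medskip\noindent\textbf{Choosing which detours to use.}
Bodies avoid $S$, so an item meeting a body is a single vertex, and it meets only one body. Call the owner of that body its \emph{parent}. Each item without a parent uses one of its detours. Each item on a cycle of the parent map uses a detour that avoids its child on that cycle, which is possible because it has two disjoint bodies. Process the other items with parents before children. Such an item uses a detour exactly when it does not already lie on a detour in use. Every item is now covered exactly once, and substituting the detours into their windows completes the proof.
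\end{proof}

\subsection{Escaping from every vertex}

The next lemma is the only place where we need the exact value of $d$ to handle individual vertices.

\begin{lemma}\label{lem:local}
Let $R_1,R_2$ be fixed reservoirs and $Z=V_0\setminus S$. With high probability, $|S|\le n^{1/10}$ and the following holds for every admissible $\chi$ and every interval $I$ of $\rho n/10$ positions. There are a support and a partition of $S$ into items such that each of these items, and each vertex of $V'$, fits at $|I|/5$ or more positions.
\end{lemma}

\begin{proof}
\textbf{Thin pairs.}
In (H), a pair is thin with probability at most $q=(rn)^{-1+4\eps}$, even if a bounded number of vertices are ignored. So whp $|S|\le n^{1/10}$. Also, whp all the edges $xy_1,xy_2$ arrive by time $4\log n/n$. First moment bounds show that whp:
\begin{itemize}[nosep]
\item no vertex is thin in two colors, since $nr^2q^2=o(1)$;
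\item the triples $\{x,y_1,y_2\}$ are disjoint, since $(rnq)^2\cdot O(\log^2n/n)=o(1)$;
\item every vertex has at most $9$ neighbors in $S$ in each $G^0_b$. Otherwise it has neighbors in three triples not containing it, and $rn\,(rnq\cdot O(\log^2n/n))^3=o(1)$.
\end{itemize}

In (B), put $z=\log n/d_k^2$. Then $\theta/d\le z/(1+\eps)+o(1)$. As $\phi$ is decreasing on $[0,1]$, we have
\[
(1+\eps)\phi\big(z/(1+\eps)\big)\ge\phi(z)+\eps\phi\big(1/(1+\eps)\big).
\]
By Chernoff's bound, a pair is thin with probability at most $e^{-(1-o(1))d\phi(\theta/d)}\le k^{-1}e^{-cd}$, for some $c=c(\eps)>0$. Let $\delta=\rho/1000$ and $j=\lceil\delta n/k\rceil$. A given vertex is thin in $j$ or more colors with probability at most $(e^{1-cd}/\delta)^j$, which is $o(1/n)$ by \eqref{eq:dk}. So whp each vertex is thin in fewer than $\delta n/k$ colors.

\medskip\noindent\textbf{Fragile pairs.}
If $(x,a)$ is not thin, let $Q(x,a)$ consist of the first $\theta$ neighbors of $x$ in $V_0$ in $G^0_a$. Call $(x,a)$ \emph{fragile} if, for some color $b$, some $\theta_0$ vertices of $Q(x,a)$ together have at most $\theta_0d/\sqrt D$ neighbors in $V_0$ in $G^0_b$. Condition on all edges at $x$. By Chernoff's bound, this has probability at most
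\[
n2^\theta e^{-(1-o(1))\theta_0d}\le e^{-Dd},
\]
even if we ignore the neighbors in a given set of $o(n)$ vertices. If $d\ge\frac12\log n$, then whp there are no fragile pairs.

Otherwise we are in (B), with $k\le e^d\le\sqrt n$ and $\theta\le3\sqrt{\log n}$. With high probability, no edge lies in more than $\log^2n$ of the graphs $G^0_a$. So if $x$ is fragile in $n/(k\log n)$ colors, then $j=n/(k\log^4n)$ of them have disjoint sets $Q(x,a)$. Once we ignore neighbors in $\{x\}$ and in the union of these sets, the $j$ events depend on disjoint sets of edges. The probability is therefore at most $\binom nje^{-Ddj}=o(1/n)$. Thus whp every vertex is fragile in fewer than $n/(k\log n)$ colors.

\medskip\noindent\textbf{Two expansion properties.}
With high probability, every $G^h_a$ has maximum degree at most $\log^2n$, and any $u\le n/\log^4n$ of its vertices span at most $2u$ edges. The latter fails with probability at most $tn\sum_{5\le u\le n/\log^4n}(20u\log^2n/n)^u=o(1)$.

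For $2\le h<t$, an \emph{$h$-cluster} is a subset of $Z$ all of whose vertices are ends of walks through $G^0_{a_0},\dots,G^{h-1}_{a_{h-1}}$ from some common vertex, for some common colors $a_0,\dots,a_{h-1}$. There are at most $n^{h+1}(\log n)^{2hu}$ such clusters of size $u$, and $u\le\log^{2h}n$. The graphs $G^h_a$ are independent of these clusters and of the at most $2n^\ell$ possible sets $B^+(R_1,i)$, $B^-(R_2,i)$. A given cluster has fewer than $20Du$ neighbors in $G^h_a$ in a given set of at least $n/2$ vertices of $Z$ with probability $e^{-\Omega(du)}$. So whp:
\begin{enumerate}[label=(Q\arabic*),nosep]
\item every $h$-cluster of size $u\ge\log n/D$ has at least $20Du$ neighbors in $Z$ in every $G^h_a$;
\item every $(t-1)$-cluster of size $u\ge\log^3n$ has at least $20Du$ neighbors in $Z\setminus B$ in every $G^{t-1}_a$, for each of the above sets $B$.
\end{enumerate}

\medskip\noindent\textbf{The support.}
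We describe the forward ladder at $i$; the backward one is symmetric. Write $a_h=\chi(i+h)$ and $A_t=Z\setminus B^+(R_1,i+t)$. For $h<t$, let $A_h$ consist of the vertices with at least $10D$ neighbors in $A_{h+1}$ in $G^h_{a_h}$, taken from $Z$ if $h\ge1$ and from $V$ if $h=0$. This is a ladder of capacity $n/\log^5n$. Indeed, a set $T$ violating the definition would, with its neighbors in $A_{h+1}$, span at least $5D|T|$ edges on at most $(D+1)|T|$ vertices.

We claim that $x\in A_0$ whenever $(x,a_0)$ is neither thin nor fragile. If not, then $Q(x,a_0)$ contains $\theta_0$ vertices of $Z\setminus A_1$. Each of them has at most $11D$ neighbors in $A_2\cup S$ in $G^0_{a_1}$. So their neighbors in $Z\setminus A_2$ form a $2$-cluster $T_2$ of size at least $\theta_0(d/\sqrt D-11D)\ge\log n/D$. For $2\le h\le t-2$, let $T_{h+1}$ be the set of neighbors of $T_h$ in $Z\setminus A_{h+1}$ in $G^h_{a_h}$. As $T_h$ avoids $A_h$, property (Q1) gives $|T_{h+1}|\ge10D|T_h|$. Thus $|T_{t-1}|\ge\log^3n$. By (Q2), some vertex of $T_{t-1}$ lies in $A_{t-1}$, a contradiction.

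In (B), each vertex $x$ has at most $\delta n+n/\log n$ indices $i$ for which $(x,\chi(i))$ is thin or fragile. So it fits at most positions of $I$. In (H), a vertex in no thin pair fits everywhere. For a thin pair $(x,a)$ and a position $i$ for $x$, put $y_1$ before $x$ if $\chi(i-1)=a$, and put $y_2$ after $x$ if $\chi(i)=a$. The resulting path fits, unless $i$ is an end of $I$. One of the four possible paths arises for at least a quarter of the positions. We take it as an item, and take the remaining vertices of the triple as single items.
\end{proof}

\subsection{Closing the cycle}

The difficulty in Lemma~\ref{lem:complete} is that $X$ may contain the entire neighborhood of one of its vertices. We therefore cover $X$ in layers, starting with the most obstructed one.

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Take a reservoir $R$ not containing $U$. In $R\setminus X$, set aside $K$ disjoint sets of size $15m$, called \emph{sockets}. By Lemma~\ref{lem:fans}(i), choose $v'\in R\setminus X$ outside the sockets with a backward fan and a forward fan in two sockets, at the position $3\ell$ after that of $v$. Link $v$ to $v'$ through $R\setminus X$, avoiding the other sockets. Extend backwards from $u$ to a vertex $u'$ in the same way. Let $X_0$ be $X\cup S$ without $U'$ and the vertices of these two paths.

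Each application of Lemma~\ref{lem:most} or~\ref{lem:few} below gets its own interval, its own reservoirs (other than $R$ and the one containing $U$) and two sockets of its own. The value of $K$ is large enough for this. The intervals are at distance at least $3\ell$ from each other and from the positions between $u'$ and $v'$. In each application, $C_i$ is the set of vertices of $V'$ lacking a backward fan in the first socket or a forward fan in the second. So the resulting paths have fans at both ends.

\medskip\noindent\textbf{Defining the layers.}
We define $X_0\supseteq\dots\supseteq X_{200}\supseteq S$. Given $X_j$, prepare $600$ applications of Lemma~\ref{lem:most}, with $X_j$ in the role of $X$. Also prepare one application of Lemma~\ref{lem:few}, where $Z,R_1,\dots,R_8$ are nine reservoirs with $X_j$ removed and the support is given by Lemma~\ref{lem:ladder}. At most $2\beta(X_j)$ vertices of $V'$ fail to fit at any one position, so at most $3\beta(X_j)$ of them fit at fewer than $|I|/5$ positions. Let $X_{j+1}$ consist of $S$ and the vertices of $X_j$ that are among these or lie in one of the $600$ sets $X^\dagger$. Then
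\[
|X_{j+1}|\le|X_j|/D+n/\log^{25}n ,
\]
and so $|X_{200}|\le n/\log^{20}n$.

\medskip\noindent\textbf{Covering the layers.}
First cover $X_{200}$ by Lemmas~\ref{lem:local} and~\ref{lem:few}, with $Z=V_0\setminus S$ and eight reservoirs fixed in advance. Then, for $j=199,\dots,0$, let $Y$ be the uncovered part of $X_j$, which is disjoint from $X_{j+1}$. Use the prepared applications of Lemma~\ref{lem:most} one after another, updating $Y$, until $|Y|\le n/\log^{20}n$. As $D^{200}=\log^{20}n$, there are enough of them. Cover what remains by Lemma~\ref{lem:few}.

Each path for layer $j$ consists of uncovered vertices of $X_j$ and vertices of its own reservoirs outside $X_j$. Earlier paths meet those reservoirs only in $X_j$. Hence all the paths are disjoint. They cover $X_0$ and avoid $U'$ and the sockets.

Finally, link these paths in cyclic order, from $v'$ to $u'$, through unused vertices outside $U'$ and the sockets. The finished path will have $n-|I_0|+2$ vertices. So whenever a link of length $h$ is needed, at least $h+n/D-O(m)\ge h+10m$ vertices of $V'$ are available, and Lemma~\ref{lem:fans}(ii) applies.
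\end{proof}

\subsection{A pattern that excludes a vertex}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}(b)]
We may assume that $\eps$ is small and that $p=d/n$, where now $d=(1-\eps)d_k$. Put $N=\lceil n/k\rceil$ and fix a vertex $v$. Call a color \emph{empty} if $v$ is isolated in it. The number of empty colors is binomial with mean $(1+o(1))ne^{-d}$. If $\log k\gg\sqrt{\log n}$, then $d_k\sim\log k$, so whp there are $N$ empty colors, and any $k$-bounded pattern on them works. Passing to a subsequence, we may therefore assume that $\log k=O(\sqrt{\log n})$. Then $d=\Theta(\sqrt{\log n})$, and whp there are $n^{1-o(1)}$ empty colors.

Put $z=\log n/d_k^2$, and call a color \emph{low} if $v$ has at most $zd_k$ neighbors in it. If $z\ge1-\eps/2$, a color is low with probability $1-o(1)$. Otherwise $\log k=\Omega(d)$, and by Stirling's formula the probability is at least $e^{-d\phi(z)-o(d)}=k^{-1+\eps-o(1)}\ge2/k$. So whp there are at least $0.9N$ low colors. Also, whp no vertex is adjacent to $v$ in more than $\log^2n$ colors.

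Condition on the edges at $v$. Choose disjoint sets of colors $\mathcal Z,\mathcal C,\mathcal E$ of total size $N$, where $\mathcal Z$ consists of $n^{1-\eps/10}$ empty colors, $\mathcal C$ consists of low colors, and $|\mathcal C|$ and $|\mathcal E|$ differ by at most one. Say that $e\in\mathcal E$ \emph{kills} $c\in\mathcal C$ if every $G_c$-neighbor of $v$ is isolated in $G_e-v$. We show that whp the bipartite graph of this relation is $\mu$-joined, where $\mu=n^{1-\eps/5}$.

The set $I_e$ of isolated vertices of $G_e-v$ is uniformly distributed given its size. By Chebyshev's inequality, $|I_e|\ge\frac34ne^{-d}$ with probability $1-n^{-1+o(1)}$. Hence we can find independent binomial random subsets $I'_e$ of $V\setminus\{v\}$, of density $e^{-d}/2$, such that whp $I'_e\subseteq I_e$ for all but $\mu/2$ colors $e$.

Among any $\mu$ low colors, some $\mu/\log^3n$ give $v$ pairwise disjoint neighborhoods. These lie in the sets $I'_e$ independently, each with probability at least $e^{-(d+1)zd_k}\ge n^{-1+\eps/2}$. The probability that this never happens, for $\mu/2$ given colors $e$, is at most
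\[
\exp\big(-\mu^2n^{-1+\eps/2}/(2\log^3n)\big)=o(4^{-n}).
\]
A union bound shows that the graph is $\mu$-joined.

By Lemma~\ref{lem:broom}, this graph has a path $P$ with both ends in $\mathcal E$ that misses at most $30\mu$ colors of $\mathcal C\cup\mathcal E$. Write the $N$ colors as a word. It begins with at least two colors of $\mathcal Z$, continues along $P$, and ends with the missed colors, each preceded by a color of $\mathcal Z$. Repeat this word $k$ times around a cycle, and delete the first letter from $kN-n<k$ of the copies. We obtain a $k$-bounded pattern $\chi$.

Suppose that $v$ lies on a $\chi$-colored Hamilton cycle. Neither of its edges has an empty color, so their colors are consecutive on $P$, and one of them is some $c\in\mathcal C$. Let $vy$ be that edge. The other edge at $y$ has a color adjacent to $c$ on $P$, and this color kills $c$. This is a contradiction.
\end{proof}

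\section{Concluding remarks}

By monotonicity in $k$, our two theorems show that the threshold for containing all $k$-bounded patterns has order $(\sqrt{\log n}+\log k)/n$ for every $1\le k\le n$. When $k$ is linear in $n$, they place it between $(1-o(1))\log n/n$ and $(2+o(1))\log n/n$, and we have not determined the constant in general. In this range a single vertex can be excluded by a bounded number of colors in which it is isolated, and we expect the constant to be a step function of $k/n$.

In the rainbow case, the obstruction involves the second neighborhood of a vertex. It would be interesting to know whether this is also the obstruction at the hitting time.

\begin{question}
Is it true that whp the $n$-colored random graph process becomes rainbow Hamilton-universal as soon as, for every bijection $\chi$, every vertex is the middle vertex of a $\chi$-colored path with four edges at some position?
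\end{question}

Finally, it is asked in \cite{CMM} whether universality survives when graphs of minimum degree $(1/2+o(1))n$ are randomly sparsified with $p\ge C\log n/n$. Our argument does not settle this, since it relies throughout on every color being joined.

\end{document}
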